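# Sharp spatial tails for the cutoff Boltzmann equation with soft potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small, compactly supported, merely bounded perturbations of a Maxwellian in $\mathbb R^3$, for all cutoff soft potentials $-3<\gamma<0$. Ahead of the sound front $|x|=\sqrt{5/3}\,t$, the perturbation is bounded by a damped free-streaming profile plus a stretched-exponentially small remainder. The distribution function has the tail $\exp(-c_*|x|^{2/(3-\gamma)})$ even when the perturbation carries no velocity weight, and we identify the optimal constant $c_*$. As a corollary, the spatial decay theorem of Lin, Lyu, Wang and Wu holds for all soft potentials, at every supersonic speed, with no growth in time and no extra velocity weights. We also prove matching lower bounds.

## 1. Introduction

### 1.1 Setting

For $x,v\in\mathbb R^3$ consider
$$\partial_tF+v\cdot\nabla_xF=\int_{\mathbb R^3\times S^2}|v-v_*|^\gamma b(\vartheta)(F'F'_*-FF_*)\,d\omega\,dv_*,\qquad -3<\gamma<0 .$$
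Here $v'=v-((v-v_*)\cdot\omega)\omega$, $v'_*=v+v_*-v'$ and $\cos\vartheta=|(v-v_*)\cdot\omega|/|v-v_*|$. We assume Grad's cutoff $0<b(\vartheta)\le C\cos\vartheta$ for $\vartheta<\pi/2$, and put $b_0=\int_{S^2}b\,d\omega$.

Write $F=\mu+\sqrt\mu f$ with $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. Then
$$\partial_tf+v\cdot\nabla_xf=Lf+\Gamma(f,f),\qquad L=K-\nu .\tag{1}$$
With $d\sigma=|v-v_*|^\gamma b(\vartheta)\sqrt{\mu_*}\,d\omega\,dv_*$, these operators are
$$\nu=\int\sqrt{\mu_*}\,d\sigma,\quad Kf=\int\big(\sqrt{\mu'_*}f'+\sqrt{\mu'}f'_*-\sqrt\mu f_*\big)d\sigma,\quad \Gamma(g,h)=\int(g'h'_*-gh_*)\,d\sigma .$$
A *solution* is a Borel function, bounded on bounded time intervals, which satisfies everywhere
$$f=\mathcal Sf_0+\mathcal D\big(Kf+\Gamma(f,f)\big),\tag{2}$$
where
$$\mathcal Sf_0=e^{-\nu t}f_0(x-tv,v),\qquad \mathcal DH=\int_0^te^{-\nu(t-s)}H(s,x-(t-s)v,v)\,ds .$$
We write $\langle v\rangle=(1+|v|^2)^{1/2}$. The letters $C$ and $\kappa$ denote large and small positive constants.

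### 1.2 Previous results

Lin, Lyu, Wang and Wu [11] treated $-2<\gamma<0$. Let $f_0$ be supported in $|x|\le1$, let $\beta>3/2$, let $j$ be large and let $\eta$ be small. For some large $M$ and $\langle x\rangle>2Mt$, they proved
$$\sup_v\langle v\rangle^\beta|f|\le C\eta(1+t)^A\times\begin{cases}(\langle x\rangle+Mt)^{-\ell/(1-\gamma)}&\text{if }|f_0|\le\eta\langle v\rangle^{-\beta-\ell-3j},\\ e^{-\kappa(\langle x\rangle+Mt)^{p/(p+1-\gamma)}}&\text{if }|f_0|\le\eta\langle v\rangle^{-\beta-p-3j}e^{-a\langle v\rangle^p}.\end{cases}\tag{3}$$
Here $\ell\ge1$, $0<p\le2$ and $a>0$ is small. The growth exponent $A$ is $2$ for $\gamma>-1$, slightly more than $2$ for $\gamma=-1$, and $7+5/\gamma$ for $\gamma<-1$. They also proved $t^{-3/2}$ decay in $L^\infty$, at the cost of $3j$ velocity weights. To my knowledge, (3) is the best available spatial estimate for the nonlinear problem with soft potentials.

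Lin, Wang and Wu [13] later proved well-posedness and time decay for non-smooth data when $-3<\gamma\le-2$. Time decay for all soft potentials is also studied in [4], for polynomial tails, and in [10], for smooth data. Pointwise estimates go back to Liu and Yu [15] for hard spheres. See [12] for the linearized equation with other potentials, and [14, 2] for the nonlinear equation with hard potentials.

### 1.3 Results

Fix a weight
$$m(v)=\langle v\rangle^ne^{a\langle v\rangle^p},\qquad n,a\ge0,\quad 0<p\le2,\quad a<\tfrac14\text{ if }p=2 .$$
The choice $m=1$ is allowed. Throughout, $0<\eta\le\eta_0$, where $\eta_0$ is small and depends only on $m$, $\gamma$ and $b$. Put $\rho=\rho(t,v)=1+\nu(v)t$.

**Theorem 1.** If $m(v)\|f_0(\cdot,v)\|_{L^1\cap L^\infty}\le\eta$ for all $v$, then (1) has a unique global solution, and
$$m\|f(t,\cdot,v)\|_{L^2}\le C\eta\rho^{-3/4},\qquad m\|f(t,\cdot,v)\|_{L^\infty}\le C\eta\rho^{-3/2}.$$

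Thus the rate $t^{-3/2}$ costs only $3|\gamma|/2$ velocity weights.

Let $c=\sqrt{5/3}$ be the sound speed and let $\theta=2/(3-\gamma)$. For $z,r\ge0$ define
$$\Phi(z,r)=\inf_{R>r}\Big\{\frac{R^2-r^2}4+b_0zR^{\gamma-1}\Big\}.\tag{4}$$
The first term measures the rarity of particles of speed $R$. The second measures their damping over the distance $z$. Set
$$R(z)=\big(2(1-\gamma)b_0z\big)^{1/(3-\gamma)},\qquad c_*=\frac{3-\gamma}{4(1-\gamma)}\big(2(1-\gamma)b_0\big)^\theta .$$
Minimizing in (4) gives
$$\Phi(z,r)=\begin{cases}c_*z^\theta-r^2/4,&r\le R(z),\\ b_0zr^{\gamma-1},&r>R(z).\end{cases}\tag{5}$$
Finally, put
$$z=(|x|-ct)_+,\qquad E(t,x,v)=\exp\Big(-\nu(v)t-\frac{|x-tv|}{1+t}\Big).$$

**Theorem 2 (main theorem).** Suppose that
$$|f_0(x,v)|\le\eta\,m(v)^{-1}\mathbf 1_{|x|\le1}.\tag{6}$$
Then, for all $(t,x,v)$ and every $\varepsilon\in(0,1)$,
$$m|f|\le C\eta\big(E+e^{-\kappa|v|^2}\big),\tag{7}$$
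$$m|f|\le C_\varepsilon\eta\Big(e^{-(1-\varepsilon)\Phi(z,|v|)}+\rho^{-3/2+\varepsilon}e^{-\kappa_\varepsilon z^2/(1+t)}\Big).\tag{8}$$

**Corollary 3.** Assume (6). Let $M>c$, $\varepsilon\in(0,1)$ and $|x|\ge Mt$. The constants below may depend on $M$ and $\varepsilon$.

(i) For every $m$, including $m=1$,
$$|F-\mu|\le C\eta\,e^{-\varepsilon|v|^2/4}e^{-(1-\varepsilon)c_*z^\theta},\qquad m|f|\le C\eta\big(E+e^{-\kappa|v|^2-\kappa|x|^\theta}\big).\tag{9}$$

(ii) If $m=\langle v\rangle^{\beta+\ell}$ with $\beta,\ell\ge0$, then
$$\sup_v\langle v\rangle^\beta|f|\le C\eta\big(1+|x|^{1/(1-\gamma)}+t^{1/|\gamma|}\big)^{-\ell}.\tag{10}$$
More precisely, for $t\ge1$,
$$\sup_v\langle v\rangle^\beta|f|\le C\eta\Big(\langle x/t\rangle^{-\ell}e^{-t\nu(x/t)}+e^{-\kappa|x|^{1/(2-\gamma)}}\Big).\tag{11}$$

(iii) If $m=\langle v\rangle^\beta e^{a\langle v\rangle^p}$ with $a>0$, then
$$\sup_v\langle v\rangle^\beta|f|\le C\eta\exp\big(-(1-\varepsilon)c_{a,p}\,z^{p/(p+1-\gamma)}\big),\qquad c_{a,p}=\min_{s>0}(as^p+b_0s^{\gamma-1}).\tag{12}$$

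Estimates (10) and (12) strengthen (3) in the following ways.

- They hold for all $-3<\gamma<0$ and every $M>c$.
- The factor $(1+t)^A$ and the extra weights are gone.
- The restrictions $\beta>3/2$, $\ell\ge1$ and "$a$ small" are gone.
- The constant in the exponential is explicit and optimal.

Estimates (9) and (11) have no counterpart in [11]. They show that the solution decays stretched-exponentially along every supersonic ray, even for polynomially weighted or unweighted data.

**Theorem 4 (optimality).**

(a) If $f_0=\eta m^{-1}\mathbf 1_{|x|\le1}$, then
$$m|f|\ge\tfrac12\eta e^{-\nu t}-C\eta e^{-\kappa|x|^\theta}\qquad\text{whenever }|x-tv|\le1 .$$

(b) Given $t>0$ and $x$, there are data $f_0^\delta\ge0$ satisfying (6) whose solutions obey
$$f^\delta(t,x,v)\to\eta m^{-1}e^{-\nu t}\mathbf 1_{|x-tv|\le1}\quad\text{as }\delta\to0,\text{ uniformly in }v .$$

(c) Assume (6), and let $\chi\in C_c^\infty((0,\infty))$ equal $1$ near $c$. Then
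$$\lim_{t\to\infty}\iint\chi(|x|/t)\,|v|^2(F-\mu)\,dx\,dv=\iint|v|^2(F_0-\mu)\,dx\,dv .$$

These statements give sharpness in the following senses.

- Part (a) with $v=x/t$ shows that (11) is two-sided, up to the stretched-exponential error. Taking also $|v|=t^{1/|\gamma|}$ shows that (10) and the weight loss in Theorem 1 are optimal.
- In (b), take $t=|x|/R(|x|)$ and let $|x|\to\infty$, so that $z\sim|x|$. Suppose $a=0$ or $p<2$. The limiting $F-\mu$ then equals $\eta e^{-(c_*+o(1))|x|^\theta}$ on a velocity ball of radius $1/t$. So $c_*$ cannot be increased in a bound that is uniform over the data (6), even for the mass density.
- Taking instead $t=|x|/R$, where $R$ minimizes $aR^p+b_0|x|R^{\gamma-1}$, shows in the same way that $c_{a,p}$ is optimal.
- By (c), if the initial excess energy is nonzero, then $\sup|f|\ge\kappa t^{-3}$ on every shell $||x|-ct|\le\delta t$ for large $t$. So no speed $M<c$ is possible in (11).

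We do not claim that the Gaussian term in (8) is optimal, and we do not describe the waves inside the sound cone.

**Method.** Weights coupling space and velocity were used in [3, 12, 11]. The exponent $2/(3-\gamma)$ also appears in the theory of shock profiles [1, 5]. Our weight is built from (4) and *decreases* in $|v|$, so it costs nothing on the data. We flatten it on a growing velocity ball, which lets us reach the sound speed and the optimal constant together. We also use the double Duhamel argument of Vidav and Guo [17, 7], the Fourier energy method of Kawashima and Strain [9, 16], and a collision identity familiar from the near-vacuum theory [8].

## 2. Preliminaries

Let $(\cdot,\cdot)$ and $|\cdot|_2$ be the inner product and norm of $L^2_v$, and let $|h|_\nu=|\nu^{1/2}h|_2$. Let $\Pi$ be the orthogonal projection onto $\ker L=\operatorname{span}\{1,v_i,|v|^2\}\sqrt\mu$, and let $\Pi^\perp=I-\Pi$. We use the following standard facts.

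**(F1)** The function $\nu=b_0|\cdot|^\gamma*\mu$ is smooth, radial and nonincreasing. It satisfies $\nu\asymp\langle v\rangle^\gamma$ and $|\nabla\nu|\le C|v|\langle v\rangle^{\gamma-2}$. Moreover $\nu/|v|^\gamma\to b_0$ as $|v|\to\infty$.

**(F2)** The operator $K$ has a symmetric kernel with $|k(v,u)|\le C|v-u|^{(\gamma-3)/2}$; see [4, Lemma 2.3]. This singularity is locally integrable.

**(F3)** $(Lh,h)\le-\lambda_0|\Pi^\perp h|_\nu^2$ for some $\lambda_0>0$, and $\Pi\Gamma(h,h)=0$; see [6].

From the form of $m$ and conservation of energy, there is $\alpha_m<1/4$ such that
$$m(v)\le Cm(u)e^{\alpha_m(|v|^2-|u|^2)_+},\qquad m(v)\le m(v')m(v'_*).\tag{13}$$
For $u\in\{v_*,v',v'_*\}$ we have $\langle u\rangle\le\langle v\rangle\langle v_*\rangle$. With (F1), this gives
$$\kappa\nu(1+t)\le\rho\le C(1+t),\qquad \rho(t,v)\le C\langle v_*\rangle^3\rho(t,u)\quad\text{for these }u.\tag{14}$$
In particular, $\nu\rho^{-3/2}\le C\langle v\rangle^{3/2}(1+t)^{-3/2}$.

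**Lemma 5.** Let $0\le\alpha<1/4$ and $k_\alpha(v,u)=|k(v,u)|e^{\alpha||v|^2-|u|^2|}$. Uniformly in $u_0\in\mathbb R^3$ and $N\ge1$,
$$\int e^{\alpha|v_*|^2}d\sigma\le C\nu,\qquad\int e^{\alpha|v_*|^2}\big(e^{-|v'-u_0|}+e^{-|v'_*-u_0|}\big)d\sigma\le C\nu\langle v\rangle^{-2},\tag{15}$$
$$\int k_\alpha(v,u)e^{|v-u|}du\le C\nu\langle v\rangle^{-2},\tag{16}$$
$$\int k_\alpha(v,u)\mathbf 1_{\max(|v|,|u|)>N}\,du\le C\nu\langle v\rangle^{-2}e^{-(N-|v|)_+}\le CN^{-2}\nu .\tag{17}$$

*Proof.* The first bound is immediate.

Under the measure $\cos\vartheta\,d\omega$, each of $v'$ and $v'_*$ is uniformly distributed on the sphere with diameter $[v,v_*]$. The part of any sphere inside a ball of radius $s$ has area at most $4\pi s^2$. Hence the mean of $e^{-|\cdot-u_0|}$ over our sphere is at most $C\langle v-v_*\rangle^{-2}$. Integrating in $v_*$ proves (15).

For (16), consider the first term of $K$, where $u=v'$. We have
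$$||v|^2-|v'|^2|\le|v_*|^2+|v'_*|^2,\qquad|v-v'|\le|v_*|+|v'_*|.$$
So the integrand against $d\sigma$ is at most $Ce^{\alpha'|v_*|^2-|v'_*|}$ with $\alpha<\alpha'<1/4$, and (15) applies. The second term of $K$ is symmetric. The third contributes $O(e^{-\kappa|v|^2})$.

Finally, (17) follows from (16), since $|v-u|\ge(N-|v|)_+$ on the domain of integration. ∎

For $q\in\{2,\infty\}$ put $\|h\|_{q,T}=\sup_{t\le T,\,v}\|h(t,\cdot,v)\|_{L^q}$. For a given $N$, define
$$\|h\|_{Y_2}=\|h\|_{L^2(\mathbb R^3\times B_N)},\qquad\|h\|_{Y_\infty}=\sup_{x_0}\|h\|_{L^2(B_1(x_0)\times B_N)} .$$
Note that $\|h\|_{Y_\infty}\le\|h\|_{Y_2}$.

**Lemma 6.** Let $W(t,x,v)>0$ satisfy, for some $C_0$, $\varepsilon>0$ and $0\le\alpha<1/4$,

- **(W1)** $W(t,x,v)\le C_0e^{(1-\varepsilon)\nu(t-s)}W(s,x-(t-s)v,v)$ for $0\le s\le t$;
- **(W2)** $W(t,x,v)\le C_0e^{\alpha||v|^2-|u|^2|}W(t,x,u)$.

There are $C$ and $N$, depending on $W$ only through $C_0,\varepsilon,\alpha$, with the following property. If $f=\mathcal Sf_0+\mathcal D(Kf+H)$ and $\|Wf\|_{q,T}<\infty$, then
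$$\|Wf\|_{q,T}\le C\Big(\sup_v\|W(0)f_0\|_{L^q_x}+\|WH/\nu\|_{q,T}+\sup_{t\le T}\|(Wf)(t)\|_{Y_q}\Big).\tag{18}$$

*Proof.* The function $g=W|f|$ satisfies $g\le h+\mathcal Tg$. Here $\|h\|_{q,T}$ is bounded by the first two terms on the right of (18), and
$$\mathcal Tg=C_0^2\int_0^t\!\!\int e^{-\varepsilon\nu(v)s}k_\alpha(v,u)\,g(t-s,x-sv,u)\,du\,ds .$$
By Minkowski's inequality and (16), $\mathcal T$ is bounded in $\|\cdot\|_{q,T}$, uniformly in $T$.

Let $\mathcal T_N$ be the part of $\mathcal T$ where
$$|v|,|u|\le N,\qquad|v-u|\ge1/N,\qquad1/N\le s\le N .$$
Then $\|\mathcal T-\mathcal T_N\|\to0$ as $N\to\infty$, uniformly in $T$. Indeed, the velocities $|v|>N_1$ contribute $O(N_1^{-2})$ by (16). On $|v|\le N_1$, the function $\nu$ is bounded below, and (F2) and (17) apply.

Fix $N$ with $\|\mathcal T^2-\mathcal T_N^2\|\le1/2$. Since $g\le h+\mathcal Th+\mathcal T^2g$, it remains to bound $\mathcal T_N^2g$. The kernel of $\mathcal T_N$ is bounded. In the intermediate velocity $u$, substitute $y=sv+s'u$, whose Jacobian is at least $N^{-3}$. Extending $g$ by zero to negative times, we get
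$$\mathcal T_N^2g\le C_N\int_0^N\!\!\int_0^N\!\!\int_{|y|\le2N^2}\int_{|u'|\le N}g(t-s-s',x-y,u')\,du'\,dy\,ds'\,ds .$$
By Cauchy–Schwarz, the $L^q_x$ norm of the right side is at most $C_N\sup_{t\le T}\|g(t)\|_{Y_q}$. ∎

## 3. Time decay

The next lemma follows the method of [9, 16]. Put $A_\xi=L-iv\cdot\xi$ and $\varrho=|\xi|^2/(1+|\xi|^2)$. By (16) and Schur's test, $L$ is bounded on every polynomially weighted $L^2_v$ space. So $A_\xi$ generates a semigroup on each of these spaces.

**Lemma 7.** For $j\ge0$,
$$|\langle v\rangle^je^{tA_\xi}h_0|_2\le C_j(1+\varrho t)^{-2}|\langle v\rangle^{j+6}h_0|_2 .\tag{19}$$
If $\xi=0$ and $\Pi h_0=0$, the same bound holds with $\varrho$ replaced by $1$.

*Proof.* Let $h=e^{tA_\xi}h_0$, $h^\perp=\Pi^\perp h$, $r=|\xi|>0$ and $V=v\cdot\xi/r$. Define
$$a_0=(h,\sqrt\mu),\quad a_1=(h,V\sqrt\mu),\quad J_1=\operatorname{Re}(h^\perp,iV\Pi h),\quad J_2=\operatorname{Re}(a_1\overline{ia_0}).$$
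The equation $\partial_th=-irVh+Lh$ gives
$$J_1'\le-r|\Pi^\perp V\Pi h|_2^2+C(1+r)|h^\perp|_\nu|\Pi h|_2+Cr|h^\perp|_\nu^2,$$
$$J_2'\le-\tfrac r2|a_0|^2+Cr|h-a_0\sqrt\mu|_\nu^2 .$$
On $\ker L$, the map $\Pi^\perp V$ vanishes only on multiples of $\sqrt\mu$. Hence $|\Pi h-a_0\sqrt\mu|_2\le C|\Pi^\perp V\Pi h|_2$.

Choose $\delta$ small and then $\delta'$ small. By (F3), the functional
$$\mathcal E=|h|_2^2+\delta'\frac r{1+r^2}(J_1+\delta J_2)\asymp|h|_2^2$$
satisfies $\mathcal E'\le-\kappa(\varrho|\Pi h|_2^2+|h^\perp|_\nu^2)$.

Let $w=\langle v\rangle^j$. By (16) and Schur's test,
$$\operatorname{Re}(Lg,w^2g)\le-\tfrac12|wg|_\nu^2+C|g|_\nu^2 .$$
For $r\ge1$ put $\mathcal E_j=\mathcal E+\delta_j|wh|_2^2$. For $r<1$ put $\mathcal E_j=\mathcal E+\delta_j|wh^\perp|_2^2$, and use
$$\partial_th^\perp=A_\xi h^\perp+ir(\Pi Vh-V\Pi h).$$
In both cases, for small $\delta_j$, we obtain $\mathcal E_j\asymp|wh|_2^2$ and $\mathcal E_j'\le-\kappa\varrho|wh|_\nu^2$.

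Hölder's inequality gives $\mathcal E_j\le C|wh|_\nu^{8/5}\mathcal E_{j+6}^{1/5}$, and $\mathcal E_{j+6}$ is nonincreasing. Therefore
$$\mathcal E_j'\le-\kappa\varrho\,\mathcal E_j^{5/4}\mathcal E_{j+6}(0)^{-1/4},$$
which integrates to (19).

If $\xi=0$, take $\mathcal E=|h|_2^2$. If also $\Pi h_0=0$, then $h=h^\perp$ and the factor $\varrho$ can be replaced by $1$. ∎

Let $\mathcal G^t$ be the solution operator of the linearized equation, and put $[h]=\sup_v\langle v\rangle^{-2}\|h(\cdot,v)\|_{L^1\cap L^2}$. The dual form of (19) gives
$$\|e^{tA_\xi}h\|_{L^2(B_N)}\le C_N(1+\varrho t)^{-2}|\langle v\rangle^{-4}h|_2 .$$
Thus, on bounded velocities, the loss of weights costs nothing.

For $|\xi|\le1$, use $|\langle v\rangle^{-4}\hat h(\xi)|_2\le C[h]$ and integrate in $\xi$. This part of $\mathcal G^th$ is at most $C(1+t)^{-3/4}[h]$ in $L^2_xL^2(B_N)$, and at most $C(1+t)^{-3/2}[h]$ in $L^\infty_xL^2(B_N)$. By Plancherel's theorem, the part $|\xi|>1$ is at most $C(1+t)^{-2}[h]$ in $Y_2$. So, with $s_2=3/4$ and $s_\infty=3/2$,
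$$\|\mathcal G^th\|_{Y_q}\le C_N(1+t)^{-s_q}[h].\tag{20}$$

**Proof of Theorem 1.** Put $\|f\|_*=\sum_{q\in\{2,\infty\}}\sup_T\|m\rho^{s_q}f\|_{q,T}$, and let $H=\Gamma(f_1,f_2)$. By (13)–(15) and the inequalities of Minkowski and Hölder,
$$m\|H(t,\cdot,v)\|_{L^1\cap L^\infty}\le C\nu\rho^{-3/2}\|f_1\|_*\|f_2\|_* .\tag{21}$$
Hence $[H(t)]\le C(1+t)^{-3/2}\|f_1\|_*\|f_2\|_*$.

Let $f$ solve the linear problem $f=\mathcal Sf_0+\mathcal D(Kf+H)$. Its Duhamel series converges in $\|m\,\cdot\|_{q,T}$ for each $T$, by (13) and (16). Also $f=\mathcal G^tf_0+\int_0^t\mathcal G^{t-s}H(s)\,ds$, so (20) gives
$$\|f(t)\|_{Y_q}\le C(1+t)^{-s_q}\big(\eta+\|f_1\|_*\|f_2\|_*\big).$$
The weights $m\rho^{s_q}$ satisfy (W1) and (W2), by (13) and the bounds
$$\frac{\rho(t,v)}{\rho(s,v)}\le1+\nu(t-s),\qquad\frac{\rho(t,v)}{\rho(t,u)}\le C\big(1+||v|^2-|u|^2|\big)^{3/2}.$$
Lemma 6 yields $\|f\|_*\le C\eta+C\|f_1\|_*\|f_2\|_*$. The contraction principle then gives a solution of (2) with $\|f\|_*\le C\eta$. Uniqueness follows from Gronwall's inequality, since $K$ and $\Gamma$ are bounded in the supremum norm. ∎

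We record two consequences of Theorem 1 and (14):
$$\|\langle v\rangle^{-4}f(t)\|_{L^2_{x,v}}\le C\eta(1+t)^{-3/4},\qquad\int|f_*|\,d\sigma\le C\eta\nu(1+t)^{-3/2}.\tag{22}$$

## 4. The free-streaming bound (7)

From now on assume (6). Let $G=e^{-\tau\langle v\rangle^2}$, with $\tau>0$ small, and put $U=E+G$. We suppress the variables $(t,x)$.

**Transport.** We have $e^{-\nu(t-s)}E(s,x-(t-s)v,v)\le E(t,x,v)$. Also $\nu tE\le(1+\tau\langle v\rangle^2)U$. This is clear if $\nu t\le\tau\langle v\rangle^2$, and otherwise it holds because $(1+y)e^{-y}$ decreases. Therefore
$$\mathcal D(\nu G)\le G,\qquad\mathcal D(\nu\rho^{-3/2}U)\le2U,\qquad\mathcal D\Big(\frac{\nu U}{\langle v\rangle^2}\Big)\le\frac{\nu tE+G}{\langle v\rangle^2}\le\Big(\tau+\frac2{\langle v\rangle^2}\Big)U.\tag{23}$$

**The linear term.** By (F1),
$$\nu(u)/\nu(v)\ge1-C_1(|u|^2-|v|^2)_+\langle v\rangle^{-2}.$$
With $y=\min\{t\nu(v),\tau\langle v\rangle^2\}$, this gives
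$$t\nu(u)\ge y\,\nu(u)/\nu(v)\ge y-C_1\tau(|u|^2-|v|^2)_+ .$$
Consequently,
$$e^{-t\nu(u)}\le e^{C_1\tau(|u|^2-|v|^2)_+}\big(e^{-t\nu(v)}+G(v)\big),\qquad E(u)\le e^{C_1\tau(|u|^2-|v|^2)_++|u-v|}\,U(v).\tag{24}$$
Fix $\tau_0>0$ with $\alpha_m+(C_1+1)\tau_0<1/4$. By (13), (16) and (24), uniformly for $\tau\le\tau_0$,
$$\int|k(v,u)|\frac{m(v)}{m(u)}U(u)\,du\le C_2\frac{\nu U}{\langle v\rangle^2},\qquad\int|k(v,u)|\frac{m(v)}{m(u)}\,du\le C_2\frac\nu{\langle v\rangle^2}.\tag{25}$$

**The gain term.** The collision identity
$$|x-tv|^2+|x-tv_*|^2=|x-tv'|^2+|x-tv'_*|^2$$
implies $|x-tv|\le|x-tv'|+|x-tv'_*|$. We also have $|v'|^2-|v|^2\le|v_*|^2$ and $|v-v'|\le|v_*|+|v'_*|$. So (24) gives
$$E'E'_*\le e^{C_1\tau|v_*|^2}e^{-t\nu(v'_*)}U,\qquad E'G'_*\le C_\tau e^{C_1\tau|v_*|^2+|v_*|-|v'_*|}U,\qquad G'G'_*\le G .$$
The product $G'E'_*$ is symmetric to $E'G'_*$. By (14) and (15),
$$\int U'U'_*\,d\sigma\le C_\tau\nu\big[(\rho^{-3/2}+\langle v\rangle^{-2})U+G\big].\tag{26}$$
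By (23), applying $\mathcal D$ to the right side gives at most $C_\tau U$.

**Iteration.** Theorem 1 gives $m|f|\le C_3\eta$. Choose $\tau\le\tau_0$ and $N$ such that $C_2(\tau+2N^{-2})\le1/4$. Put $A=\max\{2e,\,C_3e^{\tau(1+N^2)}\}$. We claim that, for $0<\delta\le C_3\eta$,
$$m|f|\le A\eta U+\delta\ \text{ everywhere}\quad\Longrightarrow\quad m|f|\le A\eta U+\delta/2\ \text{ everywhere}.$$
For $|v|\le N$ this holds by the choice of $A$. For $|v|>N$ we estimate the three terms of (2).

- By (6), $m|\mathcal Sf_0|\le e\eta E\le\frac12A\eta U$.
- By (23) and (25), $m|\mathcal DKf|\le\frac14(A\eta U+\delta)$.
- We have $m|\mathcal D\Gamma(f,f)|\le C_\tau A\eta(A\eta U+\delta)$. For the gain part, use (13), (26), $U\le2$ and $\delta\le A\eta$. For the loss part, use (22) and (23).

The claim follows once $C_\tau A\eta_0\le1/4$. Starting from $\delta=C_3\eta$ and iterating, we get $m|f|\le A\eta U$, which proves (7).

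The same estimates with $\delta=0$ also give
$$m|f-\mathcal Sf_0|\le C\eta\big(\eta+\nu t\langle v\rangle^{-2}\big)E+C\eta G.\tag{27}$$

## 5. The front estimate (8)

By (4) and (5), $\Phi$ is nonincreasing and $\frac14$-Lipschitz as a function of $r^2$. For $z>0$ it satisfies
$$\partial_z\Phi=b_0\max\{r,R(z)\}^{\gamma-1},\qquad z\,\partial_z\Phi\le\Phi\le c_*z^\theta\le\Phi+r^2/4 .\tag{28}$$

Fix $\varepsilon\in(0,1/4)$. Let $R_0\ge R_*$ be a parameter, where $R_*=R_*(\varepsilon)$ is large. **Constants in this section may depend on $\varepsilon$, but never on $R_0$.**

For $\zeta\ge0$ define
$$D=D(\zeta)=\max\{R_0,R(\zeta)^{1/2}\},\qquad r=\max\{|v|,D\},$$
$$\phi(\zeta,v)=(1-\varepsilon)\Phi(\zeta,r)-4\log r,\qquad\Lambda=(1-\varepsilon)b_0\max\{R_0,R(\zeta)\}^{\gamma-1}.$$
For $R_*$ large, $\phi$ has the following properties.

**(P1)** It is constant in $v$ on $|v|\le D$. As a function of $|v|^2$, it is nonincreasing and Lipschitz with constant $\alpha_1=\frac14-\frac\varepsilon8$.

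**(P2)** It is Lipschitz in $\zeta$, with
$$0\le\partial_\zeta\phi\le(1-\varepsilon)b_0\max\{|v|,R_0,R(\zeta)\}^{\gamma-1}\le\Lambda .$$
On $|v|<D$, the derivative $\partial_\zeta\phi$ equals a number $\lambda\in[\Lambda/2,\Lambda]$ independent of $v$.

**(P3)** $|v|\,\partial_\zeta\phi\le(1-\varepsilon/2)\nu$ for all $v$. Moreover $|v|\,\partial_\zeta\phi\le CR_0^{-1/2}\nu$ for $|v|\le R_0^{1/2}$.

Property (P1) is immediate. Property (P2) follows from (28), except when $r=R(\zeta)^{1/2}>R_0$. In that case
$$\phi=(1-\varepsilon)\big(c_*\zeta^\theta-R(\zeta)/4\big)-2\log R(\zeta),$$
and (P2) holds because $0<R'(\zeta)\le CR(\zeta)^{\gamma-2}$. Property (P3) follows from (P2) and (F1).

### 5.1 The weighted quadratic form

**Lemma 8.** Let $L_\phi=e^\phi Le^{-\phi}$. For real $g\in L^2_v$ and all $\zeta\ge0$,
$$(L_\phi g,g)\le CD^{-2}|g|_2^2 .\tag{29}$$
Moreover, $C_*$ and $R_*$ can be chosen so that the following holds with
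$$M=c+C_*R_0^{\gamma-1}.$$
For almost every $\zeta>0$ and every unit vector $\mathbf e$,
$$(L_\phi g,g)+\big((v\cdot\mathbf e-M)\,\partial_\zeta\phi\;g,\,g\big)\le0.\tag{30}$$

*Proof.* Write $g_0=\Pi g$ and $g_1=\Pi^\perp g$. By (P1), the kernel of $L_\phi-L$ is bounded by the symmetric kernel $k_{\alpha_1}\mathbf 1_{\max(|v|,|u|)>D}$. So (17) gives
$$((L_\phi-L)g,g)\le C\int\nu\langle v\rangle^{-2}e^{-(D-|v|)_+}g^2\,dv\le CD^{-2}|g_1|_\nu^2+Ce^{-D}|g_0|_2^2 .\tag{31}$$
Since $L\le0$, this proves (29).

Now let $c\le M\le2$ and put $Q=(v\cdot\mathbf e-M)\partial_\zeta\phi$.

*Microscopic part.* Let $N=R_0^{1/2}$. Apply $L\le0$ to $g_1\mathbf 1_{|v|\le N}$, and apply (17) to the rest of $K$. This gives
$$-(Lg_1,g_1)\ge\int_{|v|>N}\nu g_1^2\,dv-CN^{-2}|g_1|_\nu^2 .$$
Combine this inequality and (F3) with weights $1-\varepsilon/2$ and $\varepsilon/2$. Since $Q\le|v|\partial_\zeta\phi$, property (P3) yields
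$$((L+Q)g_1,g_1)\le-\big(\varepsilon\lambda_0/2-CR_0^{-1/2}\big)|g_1|_\nu^2 .$$

*Macroscopic part.* Write $g_0=\big(y_0+y\cdot v+y_4(|v|^2-3)/\sqrt6\big)\sqrt\mu$. Then
$$((v\cdot\mathbf e)g_0,g_0)=2(y\cdot\mathbf e)\big(y_0+\sqrt{2/3}\,y_4\big)\le c|g_0|_2^2 .$$
By (P2) and the Gaussian decay of $g_0$,
$$(Qg_0,g_0)\le\big(-\tfrac12\Lambda(M-c)+Ce^{-D}\big)|g_0|_2^2,\qquad|(Qg_0,g_1)|\le C\Lambda|g_0|_2|g_1|_\nu .$$

*Conclusion.* Since $\max\{R_0,R(\zeta)\}\le D^2$, we have $\Lambda\ge\kappa D^{-8}$, and hence $e^{-D}\le C\Lambda^2$. Add the bounds above to (31) and use Young's inequality. For large $R_*$, the left side of (30) is at most
$$\big(C_4\Lambda^2-\tfrac12\Lambda(M-c)\big)|g_0|_2^2 .$$
This is nonpositive if $C_*=2C_4b_0$, because $\Lambda\le b_0R_0^{\gamma-1}$. Finally, enlarge $R_*$ so that $M\le2$. ∎

### 5.2 The weighted nonlinear estimate

**Proposition 9.** Let $R_0\ge R_*$, $M=c+C_*R_0^{\gamma-1}$ and $\zeta=(|x|-Mt)_+$. Then
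$$m|f|\le C\eta\,(r/\langle v\rangle)^4e^{-(1-\varepsilon)\Phi(\zeta,r)}.\tag{32}$$

*Proof.* Fix $T$, and take $Z\ge1$ so large that $TD(Z)^{-2}\le1$. Replace $\zeta$ by $\min\{\zeta,Z\}$. Put
$$W=m\langle v\rangle^4e^{\phi(\zeta,v)},\qquad X(t)=\|Wf\|_{2,t}+\|Wf\|_{\infty,t}.$$
Since $W\le C_Zm$, the quantity $X(T)$ is finite. All constants below are independent of $T$ and $Z$.

At $t=0$ we have $W\le Cm$ on $|x|\le1$, so $X(0)\le C\eta$. Along a characteristic, $\zeta$ increases at rate at most $|v|$. Thus (P2) and (P3) give (W1), with $\varepsilon/2$ in place of $\varepsilon$. To check (W2), use (13) for the weight $m\langle v\rangle^4$ when $|v|\ge|u|$, and use (P1) when $|v|\le|u|$. In each case the other factor of $W$ has the favorable monotonicity.

*Step 1: the nonlinear term.* We claim that, for $q\in\{2,\infty\}$,
$$\|W\Gamma(f,f)(t,\cdot,v)\|_{L^q}\le C\nu\min\{\rho^{-3/2},(1+t)^{-1/4}\}X(t).\tag{33}$$
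For the loss term this follows from (22).

For the gain term, (13) and (P1) give
$$W\le Ce^{\alpha_1|v_*|^2}(W'm'_*+m'W'_*).$$
The two summands are treated alike. With $d\tilde\sigma=e^{\alpha_1|v_*|^2}d\sigma$, we have
$$\int|Wf|'\,|mf|'_*\,d\tilde\sigma\le\Big(\int|(Wf)'|^2d\tilde\sigma\Big)^{1/2}\Big(\int|(mf)'_*|^2d\tilde\sigma\Big)^{1/2}.$$
The first factor has $L^q_x$ norm at most $C\nu^{1/2}X(t)$. By Theorem 1 and (14), the second factor is at most $C\nu^{1/2}\rho^{-3/2}$.

For $t\ge1$, estimate (7) gives
$$|mf|^2(t,x,u)\le C\big(e^{-|u-x/t|}+e^{-|u|}\big).$$
So by (15), the second factor is then also at most $C\nu^{1/2}\langle v\rangle^{-1}$.

Finally, $\min\{\rho^{-3/2},\langle v\rangle^{-1}\}\le Ct^{-1/4}$ for $t\ge1$, because $\langle v\rangle\le t^{1/4}$ implies $\rho\ge\kappa t^{1/4}$. This proves (33).

*Step 2: the energy estimate.* Let $g=e^\phi f$, and let $\|\cdot\|$ be the $L^2_{x,v}$ norm. Then
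$$(\partial_t+v\cdot\nabla_x)g=L_\phi g+\mathbf 1_{0<\zeta<Z}\Big(v\cdot\frac x{|x|}-M\Big)\partial_\zeta\phi\;g+e^\phi\Gamma(f,f).$$
Both $g$ and the right side belong to $L^\infty(0,T;L^2_{x,v})$, so the energy identity holds. We estimate its terms as follows.

- Where $0<\zeta<Z$, use (30).
- Where $\zeta=Z$, use (29).
- Where $\zeta=0$, use (29), the bound $|g|\le C\langle v\rangle^{-4}|f|$, and (22).
- By (33) and (14), $\|e^\phi\Gamma(f,f)\|_{L^2_x}\le C\langle v\rangle^{-5/2}(1+t)^{-3/2}X(t)$. This is square integrable in $v$.

We obtain
$$\frac d{dt}\|g\|^2\le C\eta^2(1+t)^{-3/2}+CD(Z)^{-2}\|g\|^2+C(1+t)^{-3/2}X(t)\|g\| .$$
By the choice of $Z$,
$$\sup_{t\le T}\|g(t)\|\le C\eta+C\int_0^T(1+t)^{-3/2}X(t)\,dt.\tag{34}$$

*Step 3: closing the estimate.* We have $\|Wf\|_{Y_q}\le C\|g\|$ for both values of $q$. Lemma 6, (33) and (34) therefore give
$$X(T)\le C\eta+C_5\sup_{t\le T}(1+t)^{-1/4}X(t).$$
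On the other hand, (2), (W1), (W2), (16) and (33) give $X(t)\le C\eta+C\int_0^tX(s)\,ds$. Hence $X(t)\le C\eta e^{Ct}$.

Choose $T_0$ with $C_5(1+T_0)^{-1/4}\le1/2$. Use the exponential bound for $t\le T_0$, and absorb the times $t\ge T_0$ into the left side. This gives $X(T)\le C\eta$, with no further smallness condition on $\eta$. Letting $Z\to\infty$ and then $T\to\infty$ proves (32). ∎

### 5.3 Proof of (8)

Fix $(t,x,v)$. If $z^2\le1+t$, then (8) follows from Theorem 1. Otherwise put
$$R_1=\Big(\frac{C_*(1+t)}{\varepsilon z}\Big)^{1/(1-\gamma)},\qquad R_0=\max\{R_*,R_1\}.$$
Then $(1-\varepsilon)z\le\zeta\le z$. By (4), $\Phi(\zeta,r)\ge(1-\varepsilon)\Phi(z,r)$. We apply (32) in three cases.

*Case 1: $r=|v|$.* Then $m|f|\le C\eta e^{-(1-2\varepsilon)\Phi(z,|v|)}$.

*Case 2: $r=R_1\ge\sqrt\varepsilon R(z)$.* By (28),
$$\Phi(z,r)\ge\kappa zR_1^{\gamma-1}=\kappa'z^2/(1+t).$$
Also $|v|\le R_1$ and $1\le R_1^{1-\gamma}\le C(1+t)^{1/2}$. Hence $\rho\ge\kappa R_1^\gamma(1+t)\ge\kappa'R_1$. Therefore
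$$m|f|\le C\eta\rho^4e^{-\kappa z^2/(1+t)}.$$
Take the geometric mean of this bound, with weight $\varepsilon/6$, and the bound of Theorem 1. The result is at most the second term of (8).

*Case 3: all remaining cases.* Now $r\le\max\{R_*,R(z)^{1/2},\sqrt\varepsilon R(z)\}$, so $r^2\le\varepsilon R(z)^2+C$. Since $R(z)^2/4\le c_*z^\theta$, (28) gives $\Phi(z,r)\ge(1-\varepsilon)c_*z^\theta-C$. Absorbing the factor $r^4$, we get
$$m|f|\le C\eta e^{-(1-4\varepsilon)c_*z^\theta}\le C\eta e^{-(1-4\varepsilon)\Phi(z,|v|)} .$$

Replacing $\varepsilon$ by $\varepsilon/4$ completes the proof of Theorem 2. ∎

## 6. Proof of Corollary 3

For $|x|\ge Mt$ we have $z\ge\kappa(|x|+t)$, and hence $z^2/(1+t)\ge\kappa z-C$. Since $\Phi\le c_*z^\theta$ and $\theta<1$, estimate (8) reduces to
$$m|f|\le C\eta e^{-(1-\varepsilon)\Phi(z,|v|)}.\tag{35}$$

**(i)** The first bound follows from (35) and $\Phi+|v|^2/4\ge c_*z^\theta$. For the second, take the minimum of (7) and (35), and use
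$$\max\{|v|^2,\Phi(z,|v|)\}\ge\kappa(|v|^2+z^\theta).$$

**(ii)** By (28), $\Phi\ge b_0z\max\{|v|,R(z)\}^{\gamma-1}$. Therefore
$$\langle v\rangle^{-\ell}e^{-\Phi/2}\le C(1+z)^{-\ell/(1-\gamma)}.$$
Also $\langle v\rangle^{-\ell}E\le C(1+t)^{-\ell/|\gamma|}$. Together with (35), (9) and $|x|\ge t$, these two bounds give (10).

For (11), put $u=x/t$, so that $|u|>1$. For $t\ge1$ we have $E\le e^{-t\nu(v)-|v-u|/2}$. Fix a small $\delta>0$.

Suppose first that $|v-u|\le|u|/2$ and $t\nu(u)\le\delta|u|$. By (F1), $t|\nu(v)-\nu(u)|\le|v-u|/2$. Hence
$$\langle v\rangle^{-\ell}E\le C\langle u\rangle^{-\ell}e^{-t\nu(u)}.$$

Otherwise put $s=|u|+|v|$. Then either $|v-u|\ge\kappa s$ or $t\nu(v)\ge\kappa s$. In both cases we also have $t\nu(v)\ge\kappa ts^\gamma\ge\kappa|x|s^{\gamma-1}$. Thus
$$t\nu(v)+|v-u|/2\ge\kappa\big(s+|x|s^{\gamma-1}\big)\ge\kappa|x|^{1/(2-\gamma)} .$$
Since $\theta>1/(2-\gamma)$, estimate (11) follows from (9).

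**(iii)** For $R\ge|v|$,
$$a(R^p-|v|^p)\le a(R^2-|v|^2)^{p/2}\le\tfrac14(R^2-|v|^2)+C .$$
By (4), it follows that
$$a|v|^p+\Phi(z,|v|)\ge\inf_{R>0}\big(aR^p+b_0zR^{\gamma-1}\big)-C=c_{a,p}\,z^{p/(p+1-\gamma)}-C .$$
Now apply (35). ∎

## 7. Proof of Theorem 4

**(a)** On $|x-tv|\le1$ we have $m\,\mathcal Sf_0=\eta e^{-\nu t}$. We claim that
$$m|f|\ge\tfrac12\eta e^{-\nu t}-C\eta\exp\big(-\kappa\max\{\langle v\rangle^2,\nu t\}\big).$$
Fix a small $\delta>0$. If $\nu t\le\delta\langle v\rangle^2$, the claim follows from (27) for $\eta_0$ small. Otherwise the right side is nonpositive for suitable $C$ and $\kappa$.

It remains to note that
$$|x|-1\le\langle v\rangle t\le C\nu t\,\langle v\rangle^{1-\gamma}\le C\max\{\langle v\rangle^2,\nu t\}^{1/\theta}.$$

**(b)** Take
$$f_0^\delta(y,v)=\eta m^{-1}\mathbf 1_{|y|\le1}\mathbf 1_{|y+tv-x|\le\delta},\qquad h=\mathcal Sf_0^\delta .$$
Then $h(t,x,\cdot)$ equals the claimed limit.

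For $s<t$ and any $y$, the function $h(s,y,\cdot)$ is supported in a ball of radius $\delta/(t-s)$. In particular, both $h'h'_*$ and $hh_*$ vanish unless $|v-v_*|\le2\delta/(t-s)$. Together with (F2), this gives
$$\sup_{y,v}|Kh+\Gamma(h,h)|(s,y,v)\le C\min\big\{1,(\delta/(t-s))^{(3+\gamma)/2}\big\}.$$
The integral of the right side over $s\in(0,t)$ tends to $0$ with $\delta$.

The functions $f^\delta$ and $h$ are bounded uniformly in $\delta$. Gronwall's inequality in (2) therefore gives $f^\delta-h\to0$ uniformly on $[0,t]\times\mathbb R^6$.

**(c)** We test the equation against a backward acoustic wave. Let $(A,B)(s,y)$ solve, for $0\le s\le1$,
$$\partial_sA+\operatorname{div}B=0,\qquad\partial_sB+\tfrac53\nabla A=0,\qquad(A,B)|_{s=1}=(\chi(|y|),0).$$
This solution is smooth and compactly supported. Kirchhoff's formula gives $A(0,0)=(r\chi(r))'|_{r=c}=1$. By symmetry, $B(0,0)=0$.

Put $\psi=(A|v|^2/3+B\cdot v)\sqrt\mu$ and $\mathcal X=\partial_s+v\cdot\nabla_y$. Then $\psi\in\ker L$, and
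$$\mathcal X\psi=\Big[\sum_{i,j}\big(v_iv_j-\tfrac13\delta_{ij}|v|^2\big)\partial_iB_j+\tfrac13(|v|^2-5)\,v\cdot\nabla A\Big]\sqrt\mu$$
is orthogonal to $\ker L$.

By Lemma 7, the function $\psi_1=-\int_0^\infty e^{tL}\mathcal X\psi\,dt$ is well defined and solves $L\psi_1=\mathcal X\psi$. It is a finite sum of products of two factors. One factor is smooth and compactly supported in $(s,y)$. The other depends only on $v$ and lies in every polynomially weighted $L^2_v$.

For $T\ge1$ set $\Psi(t,x,v)=(\psi-T^{-1}\psi_1)(t/T,x/T,v)$. Then
$$(\partial_t+v\cdot\nabla_x+L)\Psi=-T^{-2}\mathcal X\psi_1 .$$
Testing (1) against $\Psi$ and using $\Pi\Gamma(f,f)=0$, we find
$$\Big[\iint f\Psi\Big]_{t=0}^{t=T}=-T^{-2}\int_0^T\!\!\iint f\,\mathcal X\psi_1-T^{-1}\int_0^T\!\!\iint\Gamma(f,f)\,\psi_1 .$$
The rescaled functions have weighted $L^2_{x,v}$ norms of size $O(T^{3/2})$. Hence:

- by (22), the first term on the right is $O(T^{-1/4})$;
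- by (21), the second term on the right is $O(T^{-1})$;
- the contribution of $T^{-1}\psi_1$ to the left side is $O(T^{-1/4})$ at $t=T$, and $O(T^{-1})$ at $t=0$.

Finally, $\psi(1,x/T,v)=\chi(|x|/T)|v|^2\sqrt\mu/3$, while $\psi(0,x/T,v)\to|v|^2\sqrt\mu/3$ on the support of $f_0$. Letting $T\to\infty$ proves (c). ∎
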